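# Reliable Contention Resolution from Acknowledgements Alone

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that acknowledgements alone are enough for arbitrarily reliable contention resolution at a constant arrival rate. Messages arrive at a shared channel at Poisson rate $\lambda$, and a message is delivered when it is the only one sent during a time step. Messages cannot listen to the channel and have no common clock. Goldberg and Lapinskas recently showed that in this model every backoff protocol is unstable for every $\lambda>0$, and MacPhee conjectured the same for all acknowledgement-based protocols. We show that the answer changes once an arbitrarily small fraction of the messages may be abandoned. For every $\lambda<1/(2e)$ and every $\varepsilon>0$ we construct a stable acknowledgement-based protocol that delivers each message, however late it is born, with probability at least $1-\varepsilon$. It does so within $O(\log(1/\varepsilon)(\log\log(1/\varepsilon))^4)$ steps, and we show that every protocol needs $\Omega(\log(1/\varepsilon)\log\log(1/\varepsilon))$ steps. The protocol also recovers from any overload. Its sends are timed so that calm stretches of the channel grow at the expense of congested ones.

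## 1 Introduction

A *multiple-access channel* is shared by users who have no other means of communicating. Time is divided into steps. A message that is sent alone during a step is delivered and leaves. Two or more messages sent during the same step *collide*, and none of them is delivered. In Kelly's model [15], the numbers of messages born at steps $1,2,\ldots$ are independent Poisson variables with mean $\lambda$.

A protocol is *acknowledgement-based* if a message learns nothing except the outcomes of its own sends. It can count the steps since its birth, but it does not know the absolute time. Every outcome that it sees before leaving is a collision, so it may as well make all of its random choices at birth.

**Definition 1.1.** An *acknowledgement-based protocol* is a probability distribution on sets of non-negative integers, called *schedules*. Each message independently draws a schedule $A$. If it is born at step $t$, then it *plans* to send at the steps $t+a$ with $a\in A$, and it does so until it is delivered. It is *lost* if all of these sends collide.

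The protocol has *lifetime* at most $T$ if $A\subseteq[0,T)$ always holds. It has *loss* at most $\varepsilon$ at birth rate $\lambda$ if, for every $t\ge1$, the expected number of lost messages born at step $t$ is at most $\varepsilon\lambda$. It is *stable* if the empty state is positive recurrent.

Kelly [15] asked whether a protocol of this kind that never gives up can be stable at a positive birth rate, and MacPhee [19] conjectured that it cannot. Most work has concerned *backoff protocols*, in which a message with $k$ collisions sends at each step with probability $p_k$. Kelly and MacPhee [16] showed that slotted ALOHA and polynomial backoff deliver only finitely many messages. Aldous [1] showed that binary exponential backoff has throughput zero. After progress in [10, 11], Goldberg and Lapinskas [12] proved Aldous's conjecture that all backoff protocols are unstable at all positive rates.

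As [12] points out, Ethernet escapes these results partly by abandoning messages, and so gives up some reliability. How much reliability has to be given up? Any fixed loss $\varepsilon$ is easy to achieve when $\lambda$ is small in terms of $\varepsilon$. The real question is whether *one positive rate works for every $\varepsilon>0$*. This is the sense in which a channel has positive capacity in information theory. Our main result answers the question affirmatively.

**Theorem 1.2.** *Fix $\lambda\in(0,1/(2e))$. For every sufficiently small $\varepsilon>0$ there is an acknowledgement-based protocol that has loss at most $\varepsilon$ at birth rate $\lambda$ and has lifetime*
$$O\big(\log(1/\varepsilon)\,(\log\log(1/\varepsilon))^4\big).$$
*It has the following further properties.*

1. *It is stable, and its long-run throughput is almost surely at least $(1-\varepsilon)\lambda$.*
2. *Each message sends $O(1)$ times in expectation.*
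3. *Suppose that an adversary chooses the messages born before some step $t_0$, together with their random choices. Then the loss bound still holds for all messages born after step $t_0+\exp\big(O(\log(1/\varepsilon)(\log\log(1/\varepsilon))^2)\big)$.*

The lifetime is optimal up to a factor of $(\log\log(1/\varepsilon))^3$.

**Theorem 1.3.** *Fix $\lambda>0$. Every acknowledgement-based protocol with loss at most $\varepsilon$ at birth rate $\lambda$ has lifetime $\Omega(\log(1/\varepsilon)\log\log(1/\varepsilon))$.*

Thus, for $\lambda<1/(2e)$, the least loss that is possible with lifetime $T$ is $\exp(-T/(\log T)^{\Theta(1)})$. The theorems make no claim about $\varepsilon=0$, and they are consistent with MacPhee's conjecture.

### 1.1 Proof sketch

A reliable protocol has to plan many sends for each message. It therefore has a congested regime, in which nothing is delivered and all of the planned sends take place. Over an infinite run this regime is certain to be reached. We have to make it much easier to leave than to enter, although no message can tell which regime it is in.

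Write the time steps in rows of length $N$, so that step $gN+x$ has *position* $x$ in row $g$. Messages do not know their positions. However, a message that waits for $N+y$ steps knows that it has moved down one row and $y$ places to the right. In our protocol a message passes through $m$ stages, one per row. In each stage it sends at random within a window of $w$ steps. The windows form an inward zigzag:

$$\boxed{1}\quad\boxed{3}\quad\boxed{5}\quad\cdots\quad\boxed{6}\quad\boxed{4}\quad\boxed{2}$$

Seen from any stage, half of the earlier stages lie to the left and half lie to the right.

Suppose that an interval of positions is calm, with only a fraction $b$ of its steps in use, and that everything else is congested. Consider a position just outside the interval, on either side. A message that arrives there has spent half of its earlier stages inside the interval. With one send per stage, the mean number of senders there is at most
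$$G=\lambda(1+1+b+b+b^2+b^2+\cdots)=\frac{2\lambda}{1-b}.$$
This position is calm too if $1-e^{-G}\le b$. Such a $b$ exists when $\lambda<1/(2e)$. So the calm interval grows in both directions until it fills the whole row.

A calm interval can be created by a short gap in the births. This has probability $\exp(-O(m^2w))$, whatever the value of $N$. To destroy the calm, something must go wrong in each of $r$ separate places, where $r$ is proportional to $N$. This has probability $\exp(-\Omega(rw))$. Taking $r$ to be a large multiple of $m^2$ therefore keeps the channel calm almost all of the time.

Finally, we double the number of sends at each of the later stages. Then $m=O(\log w)$ stages give loss $e^{-\Omega(w)}$.

### 1.2 Context

The coexistence of calm and congested regimes goes back to Carleial and Hellman [5]. Fixed-point calculations show that a small retry limit removes the congested regime of ALOHA-type systems, and that a larger limit restores it [22, 24]. A small limit, however, leaves a constant loss. Reducing the send probability makes the calm regime last longer, but it also prolongs the congested one. The next proposition confirms that no tuning of these two parameters gives a result like Theorem 1.2.

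**Proposition 1.4.** *For every $\lambda\in(0,1]$ there is an $\varepsilon_0>0$ such that, for all $p$ and $K$, the protocol that sends with probability $p$ at each step and gives up after $K$ sends has loss at least $\varepsilon_0$.*

To our knowledge, no earlier protocol in this model was known to achieve arbitrarily small loss, over an infinite run, at a fixed positive rate.

### 1.3 Related work

When all messages share a clock, Goldberg, MacKenzie, Paterson and Srinivasan [13] obtain constant expected delay without loss for all $\lambda<1/e$. Theorem 1.2 reaches half of this rate without a clock. Cai et al. [4] study the value of a clock for a finite set of adversarially arriving messages. Combes, Mathieu and Bonald [6] study the metastability of exponential backoff with finitely many saturated senders.

Several of our ideas have relatives elsewhere. Local rules under which one phase erodes another are the basis of Toom's stability theorem [23]. A wave that spreads from a small seed is the mechanism of spatially coupled codes [17], which have been applied to frame-synchronised random access with interference cancellation [18]. In our setting the spatial coordinate has to be built from waiting times, and the seed has to arise by chance. Sending more often as the population thins out is familiar from back-on protocols for batches [2, 9]. The averaging over powers of two in Section 7.1 is a standard lower-bound device; see [3] for a recent use.

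### 1.4 Future work

We do not claim that the constant $1/(2e)$ is optimal.Section 8 discusses this and other remaining questions.

### 1.5 Organisation of the paper

Section 2 lists the standard tools that we use. Section 3 defines the protocol and a simpler process that dominates it. Section 4 contains the main probabilistic estimate. Section 5 uses it to show that the channel is calm at almost all times, and Section 6 deduces Theorem 1.2. Section 7 proves Theorem 1.3 and Proposition 1.4, and can be read on its own after Section 2.

## 2 Preliminaries

Intervals contain only integers. Implied constants may depend on $\lambda$, and "sufficiently large" always means sufficiently large in terms of $\lambda$. Besides Chernoff bounds [7], we use three standard facts.

**The Mecke formula** [20, Theorem 4.4]. Let $\Pi$ be a set of messages with independent Poisson numbers of births, of mean $\lambda_b$ at step $b$, and with independent random choices. For every non-negative function $f$,
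$$\mathbb E\sum_{\text{finite }X\subseteq\Pi}f(X,\Pi)=\sum_{n\ge0}\frac1{n!}\sum_{b_1,\dots,b_n}\lambda_{b_1}\cdots\lambda_{b_n}\,\mathbb E f\big(\{x_1,\dots,x_n\},\Pi\cup\{x_1,\dots,x_n\}\big).$$
Here $x_1,\dots,x_n$ are additional messages, born at $b_1,\dots,b_n$, with fresh random choices.

**McDiarmid's inequality** [21]. If $Z$ is a function of $n$ independent variables, each of which can change it by at most $1$, then $\mathbb P(Z\ge\mathbb EZ+z)\le e^{-2z^2/n}$.

**Harris's inequality** [14], in its form for Poisson processes [20]. The probability that finitely many increasing events all occur is at least the product of their probabilities.

## 3 The zigzag protocol

### 3.1 Constants

Fix $\lambda\in(0,1/(2e))$. Choose $\beta$ and $\rho$ such that
$$1-1/e<\beta<\rho<1\qquad\text{and}\qquad \frac{2\lambda}{1-\rho}<1.$$
Then choose $\theta>0$ such that $2\lambda e^\theta/(1-\rho)<1$ and $e^\theta\rho^{1/16}\le1$.

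Given an integer $h\ge2$, define for $i\ge1$
$$a_i=2^{\max\{0,\,i-h\}},\qquad l_i=\min\Big\{\sum_{j<i,\ j\text{ odd}}a_j,\ \sum_{j<i,\ j\text{ even}}a_j\Big\}.$$

**Lemma 3.1.** *The integer $h$ can be chosen so that*
$$\mu:=\lambda\sum_{i\ge1}a_ie^{\theta a_i}\rho^{l_i}<1.$$

*Proof.* We always have $l_i\ge\lfloor(i-1)/2\rfloor$. So the terms with $i\le h$ contribute at most $2\lambda e^\theta/(1-\rho)<1$.

For $i>h$, one of the two sums defining $l_i$ contains $a_{i-1}$ and the other contains $a_{i-2}$. Hence $l_i\ge a_i/4$ as well. Averaging the two lower bounds gives
$$a_ie^{\theta a_i}\rho^{l_i}\le a_i\rho^{a_i/16}\rho^{\lfloor(i-1)/2\rfloor/2}\le C\rho^{i/4},$$
where $C$ does not depend on $h$. The sum of these terms tends to $0$ as $h\to\infty$. ∎

Fix such an $h$, and define the positive constants
$$\gamma=\frac{1-\mu}2,\qquad \sigma=\frac{(\rho-\beta)^2}4,\qquad \delta=\frac{\beta-(1-1/e)}2,\qquad c=\frac{\min\{\theta\gamma\sigma,\ \delta^2\}}4 .$$

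### 3.2 The protocol

Let $w$ be a sufficiently large integer. Let $m$ be the largest index with $a_m\le\gamma^2\sigma w/2$. Then $a_m>\gamma^2\sigma w/4$ and $m=\Theta(\log w)$. Put
$$D=2mw,\qquad r=\lceil20m^2/c\rceil,\qquad N=6Dr,\qquad T=mN.$$
Note that $T=O(w\log^4w)$. For an integer $u$, let $J(u)$ be the *window* $[u,u+w)$.

**Definition 3.2.** For $1\le i\le m$, let $o_i=(i-1)N+S_i$, where
$$S_i=\begin{cases}(i-1)w&\text{if $i$ is odd,}\\(2m+1-i)w&\text{if $i$ is even.}\end{cases}$$
In the *zigzag protocol*, the *stage-$i$ window* of a message born at step $b$ is $J(b+o_i)$. For each $i$, the message makes $a_i$ independent uniform *draws* from this window. It plans to send at every step that it has drawn.

The ages at which a message plans to send have a distribution that does not depend on $b$. So this is an acknowledgement-based protocol. Its lifetime is at most $T$.

We have $0\le S_i\le D-w$. For $j<i$, the definition gives the zigzag property
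$$S_j\le S_i-2w\ \text{ if $j$ is odd},\qquad S_j\ge S_i+2w\ \text{ if $j$ is even}.\tag{1}$$

We analyse the protocol in a slightly more general setting, with steps indexed by all integers.

**Definition 3.3.** In an *environment from $t_0$*, the messages born before $t_0$ form an arbitrary finite set with arbitrary fixed draws. From $t_0$ onwards, the numbers of births are independent Poisson variables with means at most $\lambda$, and draws are random as in Definition 3.2.

Kelly's model is an environment from $t_0$ for every $t_0\le1$, with mean $0$ at steps $t\le0$.

### 3.3 A dominating process

It helps to pretend that a message only notices its delivery at the end of a stage.

**Definition 3.4.** Every message is *live* in stage $1$. A draw is *live* if its message is live in the corresponding stage. A draw is *blocked* if some other live draw, possibly of the same message, has the same value. A message is live in stage $i+1$ if all of its stage-$i$ draws are live and blocked.

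**Observation 3.5.**

1. *Whether a draw with window $J(u)$ is live is determined by the births and by the draws whose windows start at or before $u-2w$. In particular, Definition 3.4 is not circular.*
2. *If a message is undelivered at the end of stage $i$, then all of its draws in stages $1,\dots,i$ are live and blocked.*

*Proof.* The previous window of the same message starts at or before $u-N+D$. Every window that meets it starts before $u-N+D+w\le u-2w$. Item 1 follows by induction on $u$.

For item 2, induction on time shows that every actual send comes from a live draw. Indeed, a message that is undelivered after a stage has collided at each step that it drew in that stage, and the other senders at those steps were using live draws. ∎

**Definition 3.6.** An integer $t$, or its window $J(t)$, is *calm* if at most $\beta w$ steps of $J(t)$ are values of live draws. Let
$$L(t)=\{t-gN-y:1\le g\le m,\ w\le y\le D\},$$
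$$R(t)=\{t-gN+y:1\le g\le m,\ w\le y\le D\}.$$
A set of integers is calm if all of its elements are. We call $t$ a *fault* if $L(t)$ or $R(t)$ is calm, but $t$ is not calm. Integers $t$ and $t'$ are *far* if $|t-t'-gN|>3D$ for all integers $g$ with $|g|\le m$.

**Observation 3.7.** *Suppose that the stage-$i$ window of a message meets $J(t)$. Then the message was born within distance $D$ of $t-(i-1)N$. For $j<i$, its stage-$j$ window starts in $L(t)$ if $j$ is odd, and in $R(t)$ if $j$ is even.*

*Proof.* Let the stage-$i$ window start at $t+z$, where $|z|<w$. The birth is at $t-(i-1)N+z-S_i$. The stage-$j$ window starts at $t-(i-j)N+z+S_j-S_i$. Now apply (1) and the bounds $0\le S_i,S_j\le D-w$. ∎

## 4 Faults are rare

The goal of this section is Lemma 4.4, which bounds the probability of many far faults occurring together. We first bound the probability that a given sparse set of draws is blocked.

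**Lemma 4.1.** *Fix the births and all draws outside a finite set $\mathcal D$. Let the draws in $\mathcal D$ be independent and uniform in their windows. Suppose that the window of each draw in $\mathcal D$ meets the windows of at most $\sigma w$ draws in $\mathcal D$. Then the probability that every draw in $\mathcal D$ is live, is blocked, and has a calm window is at most $\rho^{|\mathcal D|}$.*

*Proof.* Reveal the draws in $\mathcal D$ in order of the starts of their windows. Consider a draw $d$ with window $J(u)$. Let $B$ be the set of steps in $J(u)$ that are values of live draws outside $\mathcal D$. By Observation 3.5(1), $B$ is known before $d$ is revealed. Define $M_d$ by the first applicable case:

- **(a)** $M_d=1/\sqrt\sigma$ if $d$ has the same value as a previously revealed draw in $\mathcal D$;
- **(b)** $M_d=1$ if $|B|\le\beta w$ and the value of $d$ lies in $B$;
- **(c)** $M_d=\sqrt\sigma$ otherwise.

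Given the earlier draws, the expectation of $M_d$ is at most $\sqrt\sigma+\beta+\sqrt\sigma=\rho$. Hence $\mathbb E\prod_dM_d\le\rho^{|\mathcal D|}$.

Suppose that the event in the lemma occurs. Then $|B|\le\beta w$ for every $d$. So a draw of type (c) can only be blocked by a later draw in $\mathcal D$, which has type (a). Distinct draws of type (c) have distinct values. Thus there are at least as many draws of type (a) as of type (c), and $\prod_dM_d\ge1$. Markov's inequality completes the proof. ∎

Let $\Lambda(s)$ be the number of live draws whose windows contain step $s$. We call $s$ *heavy* if $\Lambda(s)>w$.

For the rest of this section, fix an environment from $t_0$ and pairwise far integers $t_1,\dots,t_q\ge t_0+T$. Every message with a window meeting some $J(t_\nu)$ is born at or after $t_0$.

**Lemma 4.2.** *For each $\nu$, fix $s_\nu\in J(t_\nu)$ and $C_\nu\in\{L(t_\nu),R(t_\nu)\}$. Let $\mathcal E$ be the event that every $s_\nu$ is heavy and every $C_\nu$ is calm. Then $\mathbb P(\mathcal E)\le(2e^{-\theta\gamma\sigma w})^q$.*

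*Proof.* Say that a message $x$ has *type* $(\nu,i)$ if its stage-$i$ window contains $s_\nu$. Its *weight* is then $a(x)=a_i$, and it is *active* if it is live in stage $i$. Each type corresponds to $w$ birth steps. These sets of birth steps are disjoint, by Observation 3.7 and because the $t_\nu$ are far. Note that $\Lambda(s_\nu)$ is the total weight of the active messages belonging to $\nu$.

*Thinning.* Mark each message independently with probability $\sigma$. Let $\Lambda'_\nu$ be the weight of the marked active messages belonging to $\nu$. Given the whole process, the $\Lambda'_\nu$ are independent. Each has mean $\sigma\Lambda(s_\nu)$ and variance at most $\sigma a_m\Lambda(s_\nu)$. If $s_\nu$ is heavy, then Chebyshev's inequality bounds the conditional probability that $\Lambda'_\nu<(1-\gamma)\sigma w$ by $a_m/(\gamma^2\sigma w)\le1/2$. Therefore
$$\mathbb P(\mathcal E)\le2^q\,\mathbb P(\mathcal E'),\tag{2}$$
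where $\mathcal E'$ is the event that, for every $\nu$, $C_\nu$ is calm and $\Lambda'_\nu\ge(1-\gamma)\sigma w$.

*A truncated exponential moment.* Call a set of typed messages *sparse* if, for each $\nu$, its members belonging to $\nu$ have total weight at most $\sigma w$. Define
$$Z=\mathbf 1\{\text{every }C_\nu\text{ is calm}\}\sum_X\prod_{x\in X}\big(e^{\theta a(x)}-1\big),$$
where $X$ ranges over the sparse sets of marked active messages.

All weights are at most $a_m\le\gamma\sigma w$. So on $\mathcal E'$ there is such a set $X_0$ with weight at least $(1-\gamma)\sigma w$ for every $\nu$. Summing over the subsets of $X_0$ shows that
$$Z\ge\prod_{x\in X_0}e^{\theta a(x)}\ge e^{\theta(1-\gamma)\sigma wq}\qquad\text{on }\mathcal E'.\tag{3}$$

We bound $\mathbb EZ$ by the Mecke formula. Add a sparse set of $n$ messages whose types have stages $i_1,\dots,i_n$. They are all marked with probability $\sigma^n$. For an added message of type $(\nu,i)$, put into $\mathcal D$ its draws from the odd stages $j<i$ if $C_\nu=L(t_\nu)$. If $C_\nu=R(t_\nu)$, use the even stages $j<i$ instead. Then $|\mathcal D|\ge l_{i_1}+\dots+l_{i_n}$. If the added messages are active and every $C_\nu$ is calm, then by Observation 3.7 all draws in $\mathcal D$ are live and blocked and have calm windows.

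We check the hypothesis of Lemma 4.1. Windows in $\mathcal D$ belonging to different $\nu$ are disjoint, because the $t_\nu$ are far. A given window meets at most one window of any one message $x$, and that window contributes at most $a(x)$ draws to $\mathcal D$. By sparseness, a given window in $\mathcal D$ therefore meets the windows of at most $\sigma w$ draws in $\mathcal D$.

Apply Lemma 4.1, and then drop the sparseness restriction from the sum over birth steps. Using $e^z-1\le ze^z$, we get
$$\mathbb EZ\le\sum_{n\ge0}\frac1{n!}\Big(q\sigma\lambda w\sum_{i=1}^m(e^{\theta a_i}-1)\rho^{l_i}\Big)^n\le e^{\theta\mu\sigma wq}.$$
Since $1-\gamma-\mu=\gamma$, this and (3) give $\mathbb P(\mathcal E')\le e^{-\theta\gamma\sigma wq}$. The lemma follows from (2). ∎

Call $t$ *unlucky* if $t$ is not calm although $J(t)$ contains no heavy step.

**Lemma 4.3.** *The probability that $t_1,\dots,t_q$ are all unlucky is at most $e^{-\delta^2wq}$.*

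*Proof.* Let $t$ be one of the $t_\nu$. Condition on the births and on all draws whose windows start at or before $t-w$. By Observation 3.5(1), this determines which draws with windows meeting $J(t)$ are live. It also determines whether each smaller $t_{\nu'}$ is unlucky. The values of the draws with windows meeting $J(t)$ remain independent and uniform.

Suppose that $J(t)$ contains no heavy step. Each of its steps is the value of a live draw with probability at most
$$1-(1-1/w)^w\le\beta-\delta.$$
Every window meeting $J(t)$ contains one of its endpoints, so at most $2w$ live draws are involved. By McDiarmid's inequality, $t$ is unlucky with conditional probability at most $e^{-\delta^2w}$. Multiply these bounds in increasing order of $t$. ∎

**Lemma 4.4.** *The probability that $t_1,\dots,t_q$ are all faults is at most $e^{-cwq}$.*

*Proof.* If all are faults, then either $\lceil q/2\rceil$ of them are unlucky, or $\lceil q/2\rceil$ of them have both a heavy step in their window and a calm side. There are at most $2^q$ choices for this subset. In the second case there are $2w$ choices of step and side for each member. By Lemmas 4.2 and 4.3, the probability is at most
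$$2^q\Big((4w\,e^{-\theta\gamma\sigma w})^{q/2}+e^{-\delta^2wq/2}\Big)\le\big(8\sqrt w\,e^{-2cw}\big)^q\le e^{-cwq}.\qquad∎$$

## 5 Calm spreads

### 5.1 Deterministic spreading

For $0\le x<N$, the integer $gN+x$ has *row* $g$ and *position* $x$. *Epoch* $k$ consists of rows $km,\dots,km+m-1$. A set of positions is *calm in an epoch* if every integer of that epoch with such a position is calm.

**Lemma 5.1.** *Let $I=[a,b]\subseteq[0,N)$, with $b-a\ge2D$, be calm in epoch $k$. Let*
$$I\subseteq I'\subseteq[a-w,b+w]\cap[0,N).$$
*If epoch $k+1$ has no fault with position in $I'$, then $I'$ is calm in epoch $k+1$.*

*Proof.* We use induction on the rows $g$ of epoch $k+1$, so $I$ is calm in the $m$ rows before $g$. Let $t=gN+x$ with $x\in I'$. If $x\le a+D$, then $[x+w,x+D]\subseteq I$, so $R(t)$ is calm. Otherwise $[x-D,x-w]\subseteq I$, so $L(t)$ is calm. Since $t$ is not a fault, it is calm. ∎

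The $r$ *lanes* are the intervals of positions $[6Dj,\,6Dj+2D]$ for $0\le j<r$. They are at distance at least $4D$ from each other modulo $N$. So integers with positions in different lanes are far.

Let $Q=(N/w)T$. *Round* $n$ is the interval $[nQ,(n+1)Q)$, which consists of $N/w$ epochs. A round is *clean* if it contains no fault. A lane is *calm after* a round if it is calm in the round's last epoch. A round *ends calm* if all of $[0,N)$ is calm in its last epoch. Repeated use of Lemma 5.1 gives the following.

**Corollary 5.2.**

1. *If some lane is calm after round $n$ and round $n+1$ is clean, then round $n+1$ ends calm.*
2. *If a lane is calm after round $n$ and contains no fault during round $n+1$, then it is calm after round $n+1$.*
3. *If round $n$ ends calm and round $n+1$ is clean, then all of round $n+1$ is calm.*

Say that there is a *crash at $n$* if rounds $n-2r+1,\dots,n$ contain $r$ pairwise far faults.

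**Lemma 5.3.** *Let $n_0\le n_1$. If round $n_0$ ends calm and there is no crash at any $n\in(n_0,n_1]$, then some lane is calm after round $n_1$.*

*Proof.* Suppose not, and let $n>n_0$ be the first round after which no lane is calm. Let $n'$ be the last round in $[n_0,n)$ that ends calm. By Corollary 5.2(1), none of the rounds $n'+1,\dots,n$ is clean.

If $n-n'\ge2r$, choose one fault from each of the rounds $n,n-2,\dots,n-2r+2$. Any two of these differ by more than $Q\ge T+3D$, so they are far.

If $n-n'<2r$, then by Corollary 5.2(2) each of the $r$ lanes contains a fault during rounds $n'+1,\dots,n$.

In both cases there is a crash at $n$, which is a contradiction. ∎

### 5.2 Gaining and losing calm

**Lemma 5.4.** *Consider an environment from $t_0$.*

1. *If $(n-2r)Q\ge t_0$, then a crash at $n$ has probability at most $e^{-10m^2w}$.*
2. *Suppose that $nQ\ge t_0$, and condition on all messages born before round $n$, including their draws. Then round $n+1$ ends calm with probability at least $\frac12e^{-4m^2w}$.*

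*Proof.* By Lemma 4.4 and a union bound, a crash has probability at most $(2rQ)^re^{-cwr}$. Since $rQ$ is bounded by a polynomial in $w$, this is at most $e^{-cwr/2}\le e^{-10m^2w}$.

For item 2, consider the steps $gN+x$ for which $g$ is a row in one of the last two epochs of round $n$ and $-D\le x\le3D$. There are at most $9mD$ such steps, and all lie in round $n$. The probability that none of them has a birth is at least $e^{-9\lambda mD}\ge e^{-4m^2w}$.

Condition on this event too. By Observation 3.7, no message has a window meeting $J(t)$ for any $t$ in the last epoch of round $n$ with position in $[0,2D]$. So this lane is calm after round $n$.

The conditioned process is an environment from $nQ$. By Lemma 4.4 with $q=1$, round $n+1$ is clean with probability at least $1-Qe^{-cw}\ge1/2$. In that case it ends calm, by Corollary 5.2(1). ∎

Let $H=\lceil e^{5m^2w}\rceil$ and $T_{\mathrm{rec}}=(3H+2r+4)Q$.

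**Lemma 5.5.** *In any environment from $t_0$, each $t\ge t_0+T_{\mathrm{rec}}$ is calm with probability at least $1-e^{-cw/2}$.*

*Proof.* Let $t$ lie in round $n+2$. Whether round $k+1$ ends calm is determined by the messages born before round $k+3$. So we can apply Lemma 5.4(2) successively for $k=n-3H,\,n-3H+3,\dots,n-3$. The probability that none of these $H$ rounds $k+1$ ends calm is at most $\exp(-\frac12He^{-4m^2w})$.

Suppose that one of them does end calm, that there is no crash in $(n-3H,n]$, and that rounds $n+1$ and $n+2$ are clean. By Lemma 5.3, some lane is calm after round $n$. By Corollary 5.2(1) and (3), $t$ is calm. Lemmas 5.4(1) and 4.4 now give
$$\mathbb P(t\text{ is not calm})\le\exp\big(-\tfrac12e^{m^2w}\big)+3He^{-10m^2w}+2Qe^{-cw}\le e^{-cw/2}.\qquad∎$$

## 6 Proof of the main result

*Proof of Theorem 1.2.* Consider an environment from $t_0$ and a step $t\ge t_0+T_{\mathrm{rec}}$. Let $n_t$ be the number of births at $t$, so $\mathbb En_t^2\le1$.

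**Loss.** By Observation 3.5(2), all stage-$m$ draws of a lost message are live and blocked. We split according to whether the stage-$m$ window $J(t+o_m)$ is calm. When it is calm, we use the Mecke formula with one added message, and Lemma 4.1 with that message's $a_m\le\sigma w$ stage-$m$ draws. When it is not calm, we use the Cauchy–Schwarz inequality and Lemma 5.5. This gives
$$\mathbb E[\text{number of lost messages born at }t]\le\lambda\rho^{a_m}+\mathbb E\big[n_t\mathbf 1\{t+o_m\text{ is not calm}\}\big]\le\lambda\rho^{\gamma^2\sigma w/4}+e^{-cw/4}.$$
The right-hand side is at most $\varepsilon\lambda$ for some $w=\Theta(\log(1/\varepsilon))$.

In Kelly's model we may take $t_0=-T_{\mathrm{rec}}$, so the bound holds for every $t\ge1$. The lifetime is at most $T=O(w\log^4w)$, as claimed. Item 3 of the theorem follows because $T_{\mathrm{rec}}=\exp(O(w\log^2w))$.

**Sends.** A message sends in stage $i$ only if all of its earlier draws are live and blocked, and there are at least $l_i$ of these. Split according to whether all $m$ windows $J(t+o_i)$ are calm, and argue as above. Since $\sum_{i\le m}a_i\le w$, the expected number of sends by messages born at $t$ is at most
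$$\lambda\sum_{i\le m}a_i\rho^{l_i}+w\sqrt m\,e^{-cw/4}\le\mu+1.$$
Dividing by $\lambda$ gives item 2.

**Stability.** From any state, $T$ consecutive steps without births empty the system. So the return time to the empty state has finite mean. By the renewal-reward theorem [8], the throughput converges almost surely to the limit of its expectation. Each delivered message is delivered within $T$ steps of its birth, so this limit is at least $(1-\varepsilon)\lambda$. ∎

## 7 Lower bounds

Both proofs use the following fact. The first planned send of a message always takes place, and the numbers of first sends at different steps are independent Poisson variables.

### 7.1 The lifetime

*Proof of Theorem 1.3.* Consider a protocol with lifetime at most $T$, where $T\ge4$. We may assume that its schedule $A$ is non-empty with probability at least $1/2$, since otherwise its loss exceeds $1/2$.

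Split the messages at random into two independent streams of rate $\lambda/2$. Each step in $[T,2T)$ independently receives a first send from the second stream with probability at least $\alpha:=1-e^{-\lambda/4}$.

Condition on exactly $n$ messages of the first stream being born at step $T$. Let $Y_n$ be the number of steps at which exactly one of them plans to send. If each of these steps receives a first send from the second stream, then by induction on time none of the $n$ messages is delivered. This has probability at least $\mathbb E\alpha^{Y_n}\ge\alpha^{\mathbb EY_n}$.

Writing $q_a=\mathbb P(a\in A)$, we have $\mathbb EY_n=\sum_{a<T}nq_a(1-q_a)^{n-1}$. For every $q\in[0,1]$,
$$\sum_{j\ge1}2^jq(1-q)^{2^j-1}\le2\sum_{j\ge1}\ \sum_{2^{j-1}<k\le2^j}q(1-q)^{k-1}\le2.$$
Let $j_0=\lfloor\frac12\log_2T\rfloor$. Then some $n\in\{2,4,\dots,2^{j_0}\}$ has $\mathbb EY_n\le2T/j_0$. Since $n\le\sqrt T$,
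$$\varepsilon\lambda\ge e^{-\lambda/2}\frac{(\lambda/2)^n}{n!}\,\alpha^{2T/j_0}\ge\exp\big(-O(T/\log T)\big).$$
Hence $T/\log T=\Omega(\log(1/\varepsilon))$, which gives the theorem. ∎

### 7.2 ALOHA with a retry limit

*Proof of Proposition 1.4.* The mean number of first sends per step tends to $\lambda$. So the loss is at least $(1-e^{-\lambda})^K$. It therefore suffices to show that the loss is at least $1/2$ whenever $K$ is sufficiently large, uniformly in $p$.

Let $\ell=\lceil K/(4p)\rceil$. By Markov's inequality, a message plans fewer than $K$ sends in its first $\ell-1$ steps with probability at least $3/4$. Call a step *open* if it is not a collision.

**Starting a jam.** Consider a block of $\ell$ steps, and only the messages born in it. The number of planned sends at its $j$th step is Poisson with mean at least $\lambda pj/2$. A Poisson variable with mean $z$ is at least $2$ with probability at least $(1-e^{-z/2})^2$. By Harris's inequality, every step of the block has at least two planned sends with probability at least
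$$\prod_{j\ge1}(1-e^{-\lambda pj/4})^2\ge e^{-14/(\lambda p)}=:\pi_0.$$
Here we used $\int_0^\infty-\log(1-e^{-z})\,dz=\pi^2/6$. On this event no step of the block is open. These events are independent for disjoint blocks.

**Keeping a jam.** For $t\ge\ell$, let $Y_t$ count the messages born in $(t-\ell,t]$ that plan fewer than $K$ sends before $t$. It is Poisson with mean at least $3\lambda\ell/4$, so
$$\mathbb P(Y_t<\lambda\ell/2)\le e^{-\lambda\ell/24}.$$

Call a step a *fluke* if it is open although at least $\lambda\ell/4$ undelivered messages have sends left. In that situation the conditional mean number of senders is at least $\lambda K/16$. So for large $K$, each step is a fluke with conditional probability at most $\lambda/8$. Hence $\ell$ given consecutive steps contain more than $\lambda\ell/4$ flukes with probability at most $e^{-\lambda\ell/24}$.

Suppose that neither of these two kinds of deviation occurs. Then, after a block with no open step, every open step $t$ is a fluke. Indeed, by induction at most $\lambda\ell/4$ of the messages counted by $Y_t$ have been delivered.

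**Conclusion.** Let $M=\lceil12/(\lambda\pi_0)\rceil$, and consider the first $M^2$ blocks. Each of the following is at most $\lambda/12$ when $K$ is sufficiently large:

- the fraction $1/M$ of these steps that lie in the first $M$ blocks;
- the probability, at most $e^{-\pi_0M}$, that each of the first $M$ blocks has an open step;
- the probability, at most $2M^2\ell e^{-\lambda\ell/24}$, that some deviation occurs.

The last bound is uniform in $p$ because $1/p\le4\ell/K$. So the expected fraction of open steps is at most $\lambda/4+3\lambda/12=\lambda/2$.

By induction on time, deleting messages never turns an open step into a collision. So the same bound holds in each later stretch of $M^2$ blocks. The expected throughput is therefore at most $\lambda/2$. The expected backlog is at most $\lambda K/p$, so the loss is at least $1/2$. ∎

## 8 Discussion

Theorem 1.2 shows that the impossibility results for this model depend on the requirement that every message be delivered. At any rate below $1/(2e)$, the loss can be made almost exponentially small in the permitted delay. Three questions remain.

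First, what is the largest rate at which the loss can be made arbitrarily small? The factor of $2$ in our bound is the extra traffic that a calm region has to absorb at its boundary. We do not know whether the rate $1/e$ of [13] can be approached without a clock.

Second, the best exponent of $\log\log(1/\varepsilon)$ in the lifetime lies between $1$ and $4$. The lower bound uses only a single burst of arrivals, so it does not account for the cost of escaping from congestion.

Third, the zigzag protocol times a wait of about $N$ steps to within $w$ steps, where $N/w=\Theta((\log\log(1/\varepsilon))^3)$. Kelly's model permits this, but the geometric waits of a backoff protocol are far less precise. It would be interesting to know the best trade-off between loss and delay when every wait has a fixed relative error.
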